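\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\FFF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}\,}
\newcommand{\GLo}{\mathrm{GL_o}\,}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Banach algebra bundles and the Cantor function]
{Sections of Banach algebra bundles and the Cantor function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Banach algebra bundle, general linear group, spectral sequence,
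Cantor function, \v Cech cohomology}
\subjclass[2020]{46L80, 46M20, 55Q52, 55T25}

\begin{abstract}
Let $A_\zeta$ be the algebra of sections of a bundle of Banach algebras with
fibre $B$ over a finite-dimensional compact metric space $X$. We give an
elementary construction of the Farjoun--Schochet spectral sequence
\[
E^2_{-p,q}\cong\check H^p(X;\pi_q(\GLo B))\Longrightarrow
\pi_{q-p}(\GLo A_\zeta).
\]
Embed $X$ in a cube and take its inverse image under the Cantor function. This
changes neither side, and the new space has a finite filtration by skeleta.
No approximation of $X$ or of the bundle is needed, so the bundle need not be
standard.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a finite-dimensional compact metric space, let $G$ be a topological
group acting continuously by automorphisms on a Banach algebra $B$ over
$\FFF=\RR$ or $\CC$, and let $\zeta:P\to X$ be a principal $G$-bundle. Put
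$E=P\times_GB$. The continuous sections of $E$ form a Banach algebra
$A_\zeta$. We write $\GLo$ for the identity component of the general linear
group of a Banach algebra, unital or not.

Fix a subring $\PP\subseteq\QQ$. For a discrete $G$-module $M$, we write
$\check H^*(X;M)$ for \v Cech cohomology with coefficients in the locally
constant sheaf $P\times_GM$. These are constant coefficients whenever $G$ acts
trivially on $M$, as it must if $G$ is connected. Our purpose is to give a
simple proof of the main theorem of Farjoun and Schochet \cite[Theorem A]{FS}.

\begin{bigthm}\label{A}
Let $X$, $\zeta$, $B$ and $\PP$ be as above.
\begin{enumerate}
\item There exists a second quadrant spectral sequence with
\[
E^2_{-p,q}\cong\check H^p(X;\pi_q(\GLo B)\otimes\PP),\qquad
d^r:E^r_{-p,q}\longrightarrow E^r_{-p-r,q+r-1},
\]
which converges to $\pi_*(\GLo A_\zeta)\otimes\PP$. That is, for each $k\ge1$
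the group $\pi_k(\GLo A_\zeta)\otimes\PP$ has a finite filtration with
quotients $E^\infty_{-p,p+k}$.
\item One has $E^{n+1}=E^\infty$ whenever $\dim X\le n$.
\item The spectral sequence is natural for maps $f:X'\to X$ of
finite-dimensional compact metric spaces and the resulting homomorphisms
$f^*:A_\zeta\to A_{f^*\zeta}$.
\item It is also natural for continuous $G$-equivariant homomorphisms
$B\to B'$.
\end{enumerate}
\end{bigthm}

In \cite{FS} the bundle is required to be \emph{standard}, which is a condition
on the homotopy type of $X$ or of the structure group. We do not need it. We
have also made three conventions explicit: the coefficients are local (as they
are understood to be in \cite[\S3]{Sch}), convergence concerns positive degrees
(compare \cite[\S8]{FS}), and cohomology is unreduced (it is called reduced in
\cite{FS}). Remark \ref{conventions} shows that the theorem is false without
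any one of them.

For maps out of a finite complex, the spectral sequence is due to Federer
\cite{Fed}, who obtained it from the filtration by skeleta. The difficulty is
that a compact metric space has no skeleta. Farjoun and Schochet treat finite
complexes by localizing homotopy limits. They then write $X$ as an inverse limit
of complexes, descend the bundle to these complexes through $BG$, and pass to a
limit of spectral sequences using \cite{KSS}. One could instead start from
Segal's spectral sequence of a cover \cite{Seg}. This again calls for a limit of
spectral sequences, and also for comparisons of refinement maps and of presheaf
with sheaf coefficients. The sheaf-theoretic spectral sequence of K.~Brown
\cite{Bro} offers a third route, through the homotopy theory of sheaves and a
descent theorem.

Our method is to supply the skeleta. Embed $X$ in a cube $I^N$, let
$c:I^N\to I^N$ be the Cantor function in each coordinate, and put
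\[
Y=c^{-1}(X).
\]
Let $Y_p$ consist of the points of $Y$ with at most $p$ coordinates outside the
Cantor set. Replacing $X$ by $Y$ changes neither the cohomology nor the homotopy
groups of the space of sections. The difference $Y_p-Y_{p-1}$ is a family of
open $p$-cells indexed by a totally disconnected space, and for Federer's
argument this is as good as a discrete family. So the whole spectral sequence
comes from one finite tower of fibrations.

The construction has several relatives. Compact spaces are resolved by totally
disconnected ones in the work of Dyckhoff \cite{Dyc} and of Clausen and Scholze
\cite[Lecture III]{CS}. The space $Y$ is a cubical form, for the finite-to-one
map $Y_0\to X$, of the simplicial resolutions used by Vassiliev; see
Vok\v r\'inek \cite{Vok}, who derives from these a spectral sequence for \v Cech
cohomology. Savinien and Bellissard \cite{SB} use Cantor families of cells to
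study the $K$-theory of tiling spaces. We have not seen the Cantor function used
for the present purpose.

The two $K$-theoretic results of \cite{FS} follow as they do there, now for all
bundles.

\begin{bigthm}\label{B}
The direct limit of the spectral sequences for the fibres $M_m(B)$ converges to
$K_{k+1}(A_\zeta)\otimes\PP$ in each degree $k\ge1$, and has
\[
E^2_{-p,q}\cong\check H^p(X;K_{q+1}(B)\otimes\PP)\qquad(q\ge1).
\]
It satisfies $E^{n+1}=E^\infty$ whenever $\dim X\le n$.
\end{bigthm}

Following \cite{FS}, call $B$ \emph{Bott-stable} if
$\pi_k(\GLo B)\to K_{k+1}(B)$ is bijective for all $k\ge1$, and
\emph{rationally Bott-stable} if this holds after tensoring with $\QQ$.

\begin{bigthm}\label{C}
Bott stability and rational Bott stability each pass from $B$ to $A_\zeta$.
\end{bigthm}

Seth and Vaidyanathan \cite{SV1,SV2} have proved analogues of Theorem \ref{C}
for continuous fields of $C^*$-algebras that need not be locally trivial.

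Theorem \ref{A} is proved in Sections 2--5, and Theorems \ref{B} and \ref{C} in
Section 6.

\section{Sections and Restriction}

We treat unital and non-unital algebras together by the device recorded in a
footnote of \cite[\S2]{FS}. For a Banach algebra $D$, identify $\GL D$ with
\[
\{a\in D: 1-a\text{ is invertible in the unitization }D^+\}.
\]
This is an open subset of $D$, and \emph{its identity element is $0$}. Put
$H=\GLo B$. It is open in $B$ and $G$-invariant, so $U=P\times_GH$ is open in
$E$. Any map uniformly close to a given map $S^q\to H$ is linearly homotopic to
it in $H$. Hence $\pi_qH$ is a discrete $G$-module.

Let $W$ be a compact metric space with a map to $X$, and let $Z\subseteq W$ be
closed. Bundles and sheaves on $X$ are pulled back to $W$ without change of
notation. Let $\Gamma(W,Z)$ be the group of sections of $U$ over $W$ that vanish
on $Z$, with the compact-open topology. With $I=[0,1]$, put
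\[
h_k(W,Z)=\pi_k\Gamma(W,Z)
=\pi_0\Gamma(W\times I^k,\ Z\times I^k\cup W\times\partial I^k).
\]
We omit $Z$ if it is empty. Since inversion is continuous, an element of
$A_\zeta$ lies in $\GL A_\zeta$ exactly when it does so pointwise. Thus
$\GLo A_\zeta$ is the identity path component of $\Gamma(X)$, and
\begin{equation}\label{target}
\pi_k(\GLo A_\zeta)=h_k(X)\qquad(k\ge1).
\end{equation}

The following facts are familiar from nonstable $K$-theory \cite{Tho}. We
include the proofs.

\begin{Lem}\label{ext}
\begin{enumerate}
\item Every element of $\Gamma(Z)$ extends over a neighborhood of $Z$ in $W$.
\item Restriction $\Gamma(W)\to\Gamma(Z)$ is a Serre fibration with fibre
$\Gamma(W,Z)$.
\item If $Z$ is the intersection of closed sets
$W_1\supseteq W_2\supseteq\cdots$ in $W$, then
$\varinjlim h_k(W_i)\cong h_k(Z)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) A continuous map from a closed subset of a metric space to a Banach space
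extends to the whole space \cite{Dug}. Apply this in local trivializations and
patch with a partition of unity. We get a section of $E$ over $W$, and it lies
in the open set $U$ near $Z$.

(2) This is Borsuk's argument. After multiplying $W$ and $Z$ by a cube, we must
extend a section $s$ from $W\times0\cup Z\times I$ to $W\times I$. By (1) it
extends over $W\times0\cup V\times I$ for some neighborhood $V$ of $Z$. Choose
$\lambda:W\to I$ supported in $V$ and equal to $1$ on $Z$, and take
$s(w,\lambda(w)t)$.

(3) A class in $h_k(Z)$ is given by a section over $Z\times I^k$. Extend it by
zero over $W\times\partial I^k$, and then by (1) over a neighborhood. This
neighborhood contains some $W_i\times I^k$, which proves surjectivity. A
representative over $W_i$ together with a null-homotopy over $Z$ gives a section
over $W_i\times\partial I^{k+1}\cup Z\times I^{k+1}$. Extending it in the same
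way proves injectivity.
\end{proof}

\section{Cells and the Cantor Function}

Let $K\subset I$ be the Cantor set. A \emph{gap} is the closure of a component
of $I-K$. The Cantor function $c:I\to I$ is continuous, nondecreasing,
surjective, and constant on each gap. We let it act on $I^N$ coordinatewise.

A \emph{$p$-cell} of $I^N$ is a product of $N$ factors, of which $p$ are gaps
and the others are points of $K$. Each point of $I^N$ is in the relative
interior of exactly one cell, the faces of a cell are cells, and $c$ is constant
on every cell.

A finite-dimensional compact metric space embeds in some $I^N$
\cite[Chapter V]{HW}. Fix an embedding $X\subseteq I^N$, and regard
$Y=c^{-1}(X)$ as a space over $X$ by means of $c$. It is a union of cells. The
union $Y_p$ of its cells of dimension at most $p$ is closed, because having more
than $p$ coordinates outside $K$ is an open condition. We have $Y_p=\emptyset$
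for $p<0$ and $Y_p=Y$ for $p\ge N$.

\begin{Pro}\label{same}
For all $k\ge0$ and every discrete $G$-module $M$, the map $c$ induces
isomorphisms
\[
h_k(X)\cong h_k(Y),\qquad \check H^*(X;M)\cong\check H^*(Y;M).
\]
\end{Pro}

\begin{proof}
For $0\le\epsilon\le1$ consider the compact space over $X$
\[
W_\epsilon=\{(x,t)\in X\times I^N:\|c(t)-x\|_\infty\le\epsilon\}.
\]
Its fibres are products of intervals, since $c$ is monotone. For $\epsilon>0$
the function $c_\epsilon(t)=(1-\epsilon)c(t)+\epsilon t$ is strictly increasing,
so it gives a homeomorphism of $I^N$ within $\epsilon$ of $c$. Hence
$x\mapsto(x,c_\epsilon^{-1}(x))$ is a section of $W_\epsilon\to X$, and straight
lines in the fibres deform $W_\epsilon$ onto this section. Therefore
$h_k(X)\cong h_k(W_\epsilon)$. As $\epsilon$ decreases to $0$, these spaces
decrease to $W_0\cong Y$, and Lemma \ref{ext}(3) gives the first isomorphism.

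The second is the Vietoris--Begle theorem \cite[II.11]{Bre}: a surjection of
compact Hausdorff spaces with contractible fibres induces an isomorphism in
cohomology for every sheaf on the target. Here the fibres are products of
intervals.
\end{proof}

Let $S_p$ be the set of $p$-cells of $Y$. Topologize it as a subspace of
$(K\sqcup\{\text{gaps}\})^N$, with the set of gaps discrete. Fixing the gap
factors and their positions leaves a closed subset of $K^{N-p}$, so $S_p$ is a
topological sum of compact totally disconnected spaces. The increasing affine
parametrizations of the gaps orient the cells and give a homeomorphism
\begin{equation}\label{layer}
Y_p-Y_{p-1}\cong S_p\times(0,1)^p.
\end{equation}

The space $Y_0\subseteq K^N$ can be partitioned into finitely many clopen sets
over which $P$ is trivial, so $P$ is trivial over $Y_0$. Fix a trivialization.
Sending each open cell to its lowest corner is a continuous map
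$Y_p-Y_{p-1}\to S_p\to Y_0$ over $X$. So we obtain trivializations over $S_p$
and over $Y_p-Y_{p-1}$ as well.

\section{The Cellular Cochains}

Let $C^p(M)$ be the group of compactly supported sections of $P\times_GM$ over
$S_p$. In our trivialization these are the compactly supported, locally constant
functions $S_p\to M$. Each takes finitely many values, so $C^p(-)$ commutes with
direct limits and with $-\otimes\PP$. A $(p+1)$-cell $e$ and its $p$-faces $e'$
lie over a single point of $X$, so the usual formula
\[
(\delta\varphi)(e)=\sum_{e'}[e:e']\,\varphi(e'),
\]
with incidence numbers $[e:e']=\pm1$, makes sense.

\begin{Lem}\label{cech}
The operator $\delta$ makes $C^*(M)$ a cochain complex, with cohomology
$\check H^*(X;M)$.
\end{Lem}

\begin{proof}
The cohomology of a compact pair is the compactly supported cohomology of the
difference \cite[II.12]{Bre}. By \eqref{layer} and the suspension isomorphism,
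\[
\check H^i(Y_p,Y_{p-1};M)\cong H^i_c(S_p\times(0,1)^p;M)
\cong H^{i-p}_c(S_p;M).
\]
Since $S_p$ is zero-dimensional, this vanishes for $i\ne p$. For $i=p$ it is
$C^p(M)$, and the identification is given by restriction to the cells.
Restriction to a single $(p+1)$-cell shows that the connecting map of the triple
$(Y_{p+1},Y_p,Y_{p-1})$ is $\delta$. In particular,
$\delta C^p(M)\subseteq C^{p+1}(M)$. As the $p$-th pair has cohomology only in
degree $p$, the exact sequences of the pairs identify the cohomology of this
complex with $\check H^*(Y;M)$, just as for a finite CW-complex
\cite[Theorem 3.5]{Hat}. Now apply Proposition \ref{same}.
\end{proof}

The same cochains describe the homotopy groups of the pairs.

\begin{Lem}\label{cells}
For $k=q-p\ge0$, restriction to the cells is an isomorphism
\[
h_k(Y_p,Y_{p-1})\cong C^p(\pi_qH).
\]
\end{Lem}

\begin{proof}
Let $\Omega$ be the set of $H$-valued functions in the Banach space
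$C_0((0,1)^q,B)$. It is open, and $\pi_0\Omega=\pi_qH$. By \eqref{layer} and our
trivialization, $h_k(Y_p,Y_{p-1})$ is the group of path components of the space
of maps $f:S_p\to\Omega$ that tend to $0$ at infinity.\footnote{Since $Y_0$ is
compact, the transition function between our trivialization and a chart over a
compact subset of $X$ takes values in a compact subset of $G$. Tending to $0$
therefore means the same thing in both.}
Restriction to the cells is the homomorphism taking $f$ to $e\mapsto[f(e)]$.

The set $f(S_p)\cup\{0\}$ is compact, so $\Omega$ contains an
$\epsilon$-neighborhood of it. Since $S_p$ has a basis of compact open sets, $f$
is within $\epsilon$ of a locally constant, compactly supported map $f'$, and
$f$ is linearly homotopic to $f'$ in $\Omega$. Thus $e\mapsto[f(e)]=[f'(e)]$
belongs to $C^p(\pi_qH)$. If this cochain is zero, we contract $f'$ by joining
each of its finitely many nonzero values to $0$. Finally, any cochain is
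realized by choosing representatives for its finitely many nonzero values.
\end{proof}

Lemma \ref{ext}(2) gives exact sequences of groups
\begin{equation}\label{les}
\cdots\to h_{k+1}(Y_{p-1})\overset{\partial}{\to}h_k(Y_p,Y_{p-1})
\overset{j}{\to}h_k(Y_p)\to h_k(Y_{p-1})\qquad(k\ge0).
\end{equation}
From now on we identify $h_k(Y_p,Y_{p-1})$ with $C^p(\pi_{p+k}H)$.

\begin{Lem}\label{d1}
Let $\varphi\in C^p(\pi_qH)$ and $k=q-p$. If $k\ge1$, then
$\partial j\varphi=\pm\delta\varphi$, with a sign depending only on $p$ and $q$.
If $k=0$ and $j\varphi=0$, then $\delta\varphi=0$.
\end{Lem}

\begin{proof}
We may assume $q\ge1$, since $H$ is connected. Restrict to a $(p+1)$-cell $e$,
over which the bundle is constant. A representative of $\varphi$ gives a map
$\partial e\times I^k\to H$. Extend it by zero over $e\times\partial I^k$ to a
map $g$ from the $q$-sphere $\partial(e\times I^k)$ to $H$. It vanishes on the
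boundary of each face $e'\times I^k$, so it is the pointwise product of its
restrictions to these faces, each extended by zero. Pointwise multiplication
induces addition in $\pi_qH$, and hence $[g]=\pm(\delta\varphi)(e)$.

If $k\ge1$, then $[g]=\pm(\partial j\varphi)(e)$ by the definition of the
boundary map of the fibration $\Gamma(e)\to\Gamma(\partial e)$. If $k=0$, then
$g$ represents the restriction of $j\varphi$ to $\partial e$, and so is
null-homotopic when $j\varphi=0$.
\end{proof}

\section{The Spectral Sequence}

We now take the spectral sequence of the tower
$\Gamma(Y_N)\to\cdots\to\Gamma(Y_0)$. The sequences \eqref{les} stop at $k=0$,
so we write out the usual construction to show what happens there. For $r\ge2$,
$p,q\ge0$ and $k=q-p$, define subgroups of $C^p(\pi_qH)$ by
\begin{align*}
\cZ^r_{-p,q}&=
\begin{cases}
j^{-1}\im\big[h_k(Y_{p+r-1})\to h_k(Y_p)\big],&k\ge1,\\
\ker\delta,&k\le0,
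\end{cases}\\
\cB^r_{-p,q}&=
\begin{cases}
\partial\ker\big[h_{k+1}(Y_{p-1})\to h_{k+1}(Y_{p-r})\big],&k\ge0,\\
\im\delta,&k<0.
\end{cases}
\end{align*}
For $k\ge0$ we have $\cB^r\subseteq\im\partial=\ker j\subseteq\cZ^s$ for all $r$
and $s$, using Lemma \ref{d1} when $k=0$. Put $E^r=\cZ^r/\cB^r$. By \eqref{les}
and Lemma \ref{d1}, $\cZ^2=\ker\delta$ and $\cB^2=\im\delta$ in every bidegree.
So Lemma \ref{cech} gives
\[
E^2_{-p,q}\cong\check H^p(X;\pi_qH).
\]

On terms with $k\le0$ put $d^r=0$. For $k\ge1$ and $\varphi\in\cZ^r_{-p,q}$,
choose $\psi\in h_k(Y_{p+r-1})$ restricting to $j\varphi$, and put
\[
d^r[\varphi]=[\partial\psi]\in E^r_{-p-r,q+r-1}.
\]
The class $[\varphi]$ determines $\psi$ up to
$\ker[h_k(Y_{p+r-1})\to h_k(Y_p)]$, and $\partial$ maps this kernel onto
$\cB^r_{-p-r,q+r-1}$. So $d^r$ is well defined. Moreover, $d^r[\varphi]=0$
exactly when $\psi$ can be chosen with $\partial\psi=0$, that is, so as to
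extend over $Y_{p+r}$. Thus $\ker d^r=\cZ^{r+1}/\cB^r$. As $\varphi$ varies,
$\psi$ runs through all classes that vanish on $Y_{p-1}$. Thus
$\im d^r=\cB^{r+1}/\cB^r$. Both formulas hold trivially in the remaining
degrees, so $E^{r+1}$ is the homology of $(E^r,d^r)$.

For $k\ge1$, filter $h_k(Y)$ by $F^p=\ker[h_k(Y)\to h_k(Y_{p-1})]$, so that
$F^0=h_k(Y)$ and $F^{N+1}=0$. For $r>N$ we have $\cB^r=\ker j$, and $j\cZ^r$ is
the image of $F^p$ in $h_k(Y_p)$. Hence
\[
E^\infty_{-p,p+k}\cong F^p/F^{p+1}.
\]
By \eqref{target} and Proposition \ref{same}, $h_k(Y)\cong\pi_k(\GLo A_\zeta)$.
This proves part (1) of Theorem \ref{A} for $\PP=\ZZ$. For general $\PP$, tensor
the pages and the filtrations with $\PP$. This is an exact functor, and
$C^*(M)\otimes\PP=C^*(M\otimes\PP)$.

If $\dim X\le n$, then $X$ has arbitrarily fine covers with nerves of dimension
at most $n$, so $E^2_{-p,q}=0$ for $p>n$. Then $d^r=0$ for $r>n$, which is
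part (2).\footnote{For $n=0$ only one column is nonzero, and we may put
$E^1=E^2$.}

An equivariant homomorphism $B\to B'$ induces a map of towers over the same
spaces $Y_p$. On cochains it is the change of coefficients. This gives part (4).

For part (3), write $E(u)$ for the spectral sequence built from an embedding
$u:X\to I^N$. Given $f:X'\to X$ and an embedding $u':X'\to I^{N'}$, consider the
further embedding
\[
u''=(u',uf):X'\longrightarrow I^{N'}\times I^N.
\]
The two projections commute with $c$ and do not increase the number of
coordinates outside $K$. They therefore give filtered maps $Y''\to Y$ and
$Y''\to Y'$, covering $f$ and the identity of $X'$, and hence morphisms
\[
E(u)\longrightarrow E(u'')\longleftarrow E(u').
\]
A projection either maps a $p$-cell onto a $p$-cell, respecting the
parametrizations, or maps it into the $(p-1)$-skeleton. So it induces the same
map on cochains in Lemma \ref{cech} as in Lemma \ref{cells}. It follows that, on
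$E^2$ and on the abutment, the left arrow is $f^*$ and the right arrow is the
identity. The right arrow is then an isomorphism on every page, and therefore of
the finite filtrations. Inverting it gives a morphism $E(u)\to E(u')$ inducing
$f^*$.

A morphism of spectral sequences is determined by its effect on $E^2$, so these
morphisms respect identities and composition. Taking $f$ to be the identity
shows that the spectral sequence does not depend on the embedding. Theorem
\ref{A} is proved.\qed

\begin{Rem}\label{conventions}
The three conventions of the Introduction are forced. The case of a point shows
that cohomology must be unreduced. For $X=S^1$ and the trivial bundle with fibre
$\CC$, the group $E^2_{-1,1}=\ZZ$ survives although $\GLo A_\zeta$ is connected.
So convergence must be confined to positive degrees. Finally, let $P\to S^1$ be
the connected double cover, and let $G=\ZZ/2$ interchange the summands of
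$B=\CC\oplus\CC$. Then $A_\zeta\cong C(S^1)$ and $\pi_1(\GLo A_\zeta)=\ZZ$. This
agrees with Theorem \ref{A}, whereas constant coefficients would give
$E^\infty_{0,1}=E^2_{0,1}=\ZZ^2$.
\end{Rem}

\section{Stabilization}

Let $G$ act entrywise on $M_m(B)$. The section algebra is then $M_m(A_\zeta)$.
For any Banach algebra $D$ and $k\ge1$, topological $K$-theory is given by
\[
K_{k+1}(D)=\varinjlim_m\pi_k(\GLo M_m(D)),
\]
where the maps come from the corner inclusions.

\begin{proof}[Proof of Theorem \ref{B}]
The corner inclusions are equivariant, so Theorem \ref{A}(4) gives a direct
system of spectral sequences. All of their filtrations have $F^{N+1}=0$. Direct
limits are exact and commute with $C^*(-)$, so the limit has the stated
$E^2$-term and abutment. The vanishing of $d^r$ for $r>n$ also passes to the
limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Take $\PP=\ZZ$ or $\PP=\QQ$, respectively. By hypothesis, the morphism from the
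spectral sequence of Theorem \ref{A} to that of Theorem \ref{B} is an
isomorphism on $E^2$; the row $q=0$ is zero in both. It is therefore an
isomorphism on $E^\infty$. Since the filtrations are finite,
$\pi_k(\GLo A_\zeta)\otimes\PP\to K_{k+1}(A_\zeta)\otimes\PP$ is an isomorphism
for every $k\ge1$.
\end{proof}

\end{document}
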